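\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,textwidth=5.7in,textheight=8.55in,centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{Superexponential growth of full graph $p$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$-Laplacian of a weighted graph on $n$ vertices can have $n^{cn}$ distinct eigenvalues whenever $p>1$ is not an even integer. The largest spectra previously known for fixed $p$, due to Colbrook, have about $3^n/2$ values. We obtain more than $(n-1)!$ values for $1<p<2$, at least $n^{(1-o(1))n}$ for $2<p<3$, and at least $n^{(1/2-o(1))n}$ for the remaining non-even exponents. The maximal spectral cardinality is therefore exponentially bounded if and only if $p$ is an even integer. All the examples are unsigned, with zero potential, unit vertex measure and positive integer edge weights.

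We also lower the known upper bounds. At odd integer $p$ the logarithm of the maximal cardinality has exact order $n\log n$, and order $n\log(m/n)$ for graphs with at most $m$ edges when $4n\le m\le\binom n2$. At $p=4$ the maximal cardinality has exact order $n3^n$, which closes a gap left open by Colbrook. For rational $p$ we obtain the bound $\exp(O_p(n+m))$. The bound that is uniform over all real $p>1$ is reduced asymptotically to its fourth root. For non-integer $p$ the upper and lower bounds still do not meet.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The eigenvalues of a graph $p$-Laplacian are the critical values of an $\ell^p$ Rayleigh quotient. On $n$ vertices there are at most $n$ of them when $p=2$. For other exponents the problem of counting them goes back to Amghibech \cite{Amghibech}, and even their finiteness was long open \cite[Open Problem~3.5]{DTZ}. Colbrook \cite{Colbrook} recently proved that there are at most $\exp(O(n^4))$, uniformly in $p$ and in the coefficients. For each $p\ne2$ he also constructed graphs with at least $(3^n-2^{n+1}+3)/2$ eigenvalues, and he showed that the exponential rate $3$ is correct at $p=4$.

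These results leave open whether the growth is exponential at a general exponent. We show that exponential growth is the exception: it occurs only at the even integers $p\ge4$. At every non-even exponent the number of eigenvalues can be as large as a fixed power of $n!$. At the odd integers we prove an upper bound of the same form.

\subsection{Main results}

We use the setting of \cite{Colbrook}. A datum $d=(a,\varepsilon,b,\nu)$ on $n$ vertices consists of symmetric weights $a_{ij}\ge0$, symmetric signs $\varepsilon_{ij}\in\{-1,1\}$, potentials $b_i\in\R$ and measures $\nu_i>0$. Its edges are the pairs of positive weight. Let $\Phi_p(t)=|t|^{p-2}t$, with $\Phi_p(0)=0$. The spectrum $\sigma_p(d)$ is the set of real $\lambda$ for which
\begin{equation}\label{eq:eigen}
 \sum_{j\ne i}a_{ij}\Phi_p(x_i-\varepsilon_{ij}x_j)+b_i\Phi_p(x_i)
 =\lambda\nu_i\Phi_p(x_i)\qquad(1\le i\le n)
\end{equation}
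has a solution $x\in\R^n\setminus\{0\}$. It is finite for every $p>1$, with a bound depending only on $n$ \cite[Theorem~A]{Colbrook}. We write $E(d,p,\lambda)$ for the set of solutions of Euclidean norm one, and $b_0$ for the number of connected components.

Let $B_n(p)$ be the maximum of $\#\sigma_p(d)$ over all data on $n$ vertices. Let $U_n(p)\le B_n(p)$ be the maximum over data with $\varepsilon\equiv1$, $b\equiv0$ and $\nu\equiv1$. The corresponding maxima over data with at most $m$ edges are $B_{n,m}(p)$ and $U_{n,m}(p)$.

\begin{theorem}[Theorem A: superexponential spectral growth]\label{thm:A}
The following bounds are realised by connected graphs with positive integer edge weights.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<p<2$ and $n\ge2$, then $U_n(p)>(n-1)!$.
\item If $2<p<3$ and $1\le k\le n-3$, then $U_n(p)\ge k^{\,n-k-2}$.
\item Let $p>2$ and $1\le k\le n-4$. If $p$ is an even integer, assume also that $k\le p-1$. Then
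$$
 U_n(p)\ge k^{\lfloor(n-k-2)/2\rfloor},
$$
and the graph may be chosen with at most $(k+5)n/2$ edges.
\end{enumerate}
Consequently, if $p>1$ is not an even integer,
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty}\frac{\log U_n(p)}{n\log n}\ge
 \begin{cases}1,&p<3,\\ 1/2,&p\ge3.\end{cases}
\end{equation}
\end{theorem}

The second result improves the upper bounds in \cite[Theorem~A and Corollary~1.2]{Colbrook}.

\begin{theorem}[Theorem B: uniform and rational upper bounds]\label{thm:B}
Let $d$ have $n$ vertices and $m$ edges, and set $K=n+m$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every real $p>1$,
$$
 \#\sigma_p(d)\le\sum_{\lambda\in\sigma_p(d)}b_0(E(d,p,\lambda))
 \le2^{K^2/2}(4K+8)^{3K+2}.
$$
\item If $p-1=A/D$ with positive integers $A$ and $D$, then
$$
 \#\sigma_p(d)\le nA^{n-1}D^m\min\bigl\{2^{n-1}n!,\ (eK/n)^n\bigr\}.
$$
In particular, $\log\#\sigma_p(d)=O_p(K)$.
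\end{enumerate}
\end{theorem}

At integer exponents the upper and lower bounds can be compared directly.

\begin{theorem}[Theorem C: the order of growth at integer exponents]\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\ge3$ is an odd integer, then, as $n\to\infty$,
$$
 \bigl(\tfrac12-o(1)\bigr)n\log n\le\log U_n(p)\le\log B_n(p)\le(1+o(1))\,n\log n.
$$
Moreover, there is a constant $C_p$ such that, for $4n\le m\le\binom n2$,
$$
 \tfrac1{15}\,n\log(m/n)\le\log U_{n,m}(p)\le\log B_{n,m}(p)\le C_p\,n\log(m/n).
$$
\item If $p\ge4$ is an even integer, then
$$
 \sqrt{p-1}\le\liminf_{n\to\infty}U_n(p)^{1/n}
 \le\limsup_{n\to\infty}B_n(p)^{1/n}\le p-1.
$$
\item For every $n\ge4$,
$$
 \bigl(\lfloor n/2\rfloor-1\bigr)3^{n-4}\le U_n(4)\le B_n(4)\le n3^{n-1}.
$$
The lower bound is realised by a graph with $2n-3$ edges.
\end{enumerate}
\end{theorem}

The upper bounds in parts (ii) and (iii) are not new. They come from the estimate
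\begin{equation}\label{eq:even}
 B_n(p)\le n(p-1)^{n-1}\qquad(p\text{ an even integer})
\end{equation}
of \cite[Remark~6.9]{Colbrook}, which rests on the tensor eigenvalue count in \cite{DingWei}.

\subsection{Consequences and interpretation}

Combining \eqref{eq:liminf} with \eqref{eq:even} classifies the exponents by their growth.

\begin{corollary}[Exponential bounds characterise the even integers]
Let $p>1$. If $p$ is an even integer, then $B_n(p)^{1/n}$ is bounded. Otherwise $U_n(p)^{1/n}\to\infty$.
\end{corollary}

In particular, no bound of the form $C^n$ can replace the uniform bound of \cite{Colbrook}. By Theorem~C(ii), the rate $3$ found there at $p=4$ is also exceeded at every even $p\ge12$. Theorem~C(iii) removes the factor of order $n$ between the upper and lower bounds at $p=4$, which is part of the first open problem in \cite[Section~13]{Colbrook}.

The leading factor in the uniform bound of \cite{Colbrook} is $2^{2K^2}$, against $2^{K^2/2}$ in Theorem~B(i). At rational exponents, the logarithm of the earlier bound is $O_p(K\log K)$, against $O_p(K)$ in Theorem~B(ii).

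The natural complete statement would be that $\log B_n(p)$ has order $n\log n$ at every non-even exponent. We prove its lower half in full, but its upper half only for odd integers. For non-integer $p$, Theorem~B gives $\log B_n(p)=O_p(n^2)$ in the rational case and $O(n^4)$ in general. Section~\ref{sec:discussion} explains the obstacle.

\subsection{Ideas of the proofs}

The lower bounds at non-even exponents exploit the singularity of $\Phi_p$ at the origin. For $1<p<2$ we join the leaves of a star by weak edges. Separating two equal leaf values by $s$ gains energy of order $|s|^p$ and costs mass of order $s^2$. A maximiser of the Rayleigh quotient therefore has distinct leaf values, and each of their $(n-1)!$ orderings carries its own maximiser.

For $p>2$ we hold $k$ vertices at prescribed values $t_1,\dots,t_k$. A vertex joined to them feels a force $\sum_l\mu_l\Phi_p(u-t_l)$ with $\mu_l\ge0$. If $p<3$, a duality argument gives weights for which this vertex has $k$ equilibria. If $p\ge3$, convexity allows at most three, but one auxiliary vertex restores $k$ equilibria. Many such subsystems can share the same $k$ vertices, and their numbers of equilibria multiply. We then take $k$ of order $n/\log n$.

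The upper bounds use a shorter Pfaffian chain than that of \cite{Colbrook} and, at rational exponents, one resultant for each chamber of a hyperplane arrangement.

\subsection{Historical context and relation to earlier work}

The closest work is \cite{Colbrook}, whose general lower bound comes from perturbing the uniformly weighted complete graph. Earlier examples of non-variational eigenvalues appear in \cite{Amghibech,DPT,Zhang}; see \cite{DTZ} for a survey. We take from \cite{Colbrook} the finiteness theorem, the stratification by sign patterns, and the idea of separating eigenvalues through their gradients with respect to the edge weights.

Two phenomena for interaction energies are analogous to our constructions, although we use no results about them. Strong short-range repulsion prevents minimisers from concentrating \cite{BCLR}, which parallels the splitting of the leaves for $p<2$. Minimisers with attraction $|t|^p$ and quadratic repulsion on the line have a density when $2<p<3$ \cite{Frank}, which parallels the one-vertex construction. The duality for moment cones is classical \cite{KarlinStudden}, and products of small systems are a standard source of lower bounds in fewnomial theory \cite{BRS}. Theorem~B(i) is an application of Khovanskii's theory \cite{Khovanskii,GV}. Theorem~B(ii) extends the resultant count for tensor eigenvalues \cite{Qi,DingWei}.

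\subsection{Organisation}

Section~\ref{sec:separation} converts eigenlines into distinct eigenvalues. Theorem~A is proved in Sections~\ref{sec:sub} and~\ref{sec:super}, Theorem~B in Section~\ref{sec:upper}, and Theorem~C in Section~\ref{sec:integer}.

\section{Separation of eigenvalues}\label{sec:separation}

Throughout, $q=p-1$ and $\Phi=\Phi_p$. All the lower-bound constructions have $\varepsilon\equiv1$, $b\equiv0$ and $\nu\equiv1$. For a graph $G$ with edge set $E$ and for $a\in\R^E$, set
$$
 (\Delta_ax)_i=\sum_{j:\,ij\in E}a_{ij}\Phi(x_i-x_j),\qquad
 \Psi(x)=\left(\frac{|x_i-x_j|^p}{\|x\|_p^p}\right)_{ij\in E},\qquad
 Q_a=a\cdot\Psi.
$$
The quotient $Q_a$ is a $C^1$ function on $\R P^{n-1}$, and
$$
 \nabla Q_a(x)=p\|x\|_p^{-p}\bigl(\Delta_ax-Q_a(x)\Phi(x)\bigr).
$$
Its critical points are therefore the eigenlines, and its critical values are the eigenvalues. Since the coordinates of $\Delta_ax$ sum to zero,
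\begin{equation}\label{eq:sum}
 \sum_i\bigl(\Delta_ax-\lambda\Phi(x)\bigr)_i=-\lambda\sum_i\Phi(x_i).
\end{equation}

Two vertices $v,w$ form a \emph{dominating pair} if each is adjacent to every other vertex of $G$. The next lemma is a variant of \cite[Theorems~7.4 and~9.10]{Colbrook} that does not require the graph to be complete.

\begin{lemma}[Separation by the edge weights]\label{lem:separation}
Let $p>1$, let $v,w$ be a dominating pair in $G$, and let $O\subset(0,\infty)^E$ be non-empty and open. Let $\lambda_1,\dots,\lambda_N:O\to\R$ be locally Lipschitz. Suppose that for each $a\in O$ there are pairwise non-proportional eigenvectors $x^1,\dots,x^N$ of $\Delta_a$ such that, for every $\alpha$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x^\alpha$ has eigenvalue $\lambda_\alpha(a)$, and $x^\alpha_v\ne x^\alpha_w$;
\item $\nabla\lambda_\alpha(a)=\Psi(x^\alpha)$ whenever $\lambda_\alpha$ is differentiable at $a$.
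\end{enumerate}
Then some positive integer weights on $G$ give at least $N$ distinct positive eigenvalues.
\end{lemma}

\begin{proof}
By (a), each eigenvalue $Q_a(x^\alpha)$ is positive. Hence \eqref{eq:sum} gives $\sum_i\Phi(x_i^\alpha)=0$.

Let $x,y$ be two of these eigenvectors, scaled to have $\ell^p$ norm one, and suppose that $\Psi(x)=\Psi(y)$. After changing the sign of $y$ if necessary, $y_v-y_w=x_v-x_w\ne0$. A real number is determined by its distances from two distinct points, so $y=x+c\one$ for some $c$. The function $c\mapsto\sum_i\Phi(x_i+c)$ is strictly increasing, and therefore $c=0$. Thus the vectors $\Psi(x^\alpha)$ are pairwise distinct.

A locally Lipschitz function is differentiable almost everywhere, and its gradient vanishes almost everywhere on its zero set \cite[Section~3.1]{EvansGariepy}. By (b), each set $\{\lambda_\alpha=\lambda_\beta\}$ with $\alpha\ne\beta$ consequently has measure zero. These sets are closed in $O$, so their complement contains a rational point. Clearing denominators multiplies all the eigenvalues by one positive integer.
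\end{proof}

For $p>2$ the function $\Phi$ is $C^1$. A zero of a $C^1$ map between spaces of equal dimension is \emph{nondegenerate} if the differential there is invertible. We call an eigenline \emph{regular} if, for some $j$, it corresponds to a nondegenerate zero of $(x,\lambda)\mapsto\Delta_ax-\lambda\Phi(x)$ on $\{x_j=1\}\times\R$.

\begin{corollary}[Separation of regular eigenlines]\label{cor:regular}
Let $p>2$, and let $v,w$ be a dominating pair in $G$. Suppose that some $a\in[0,\infty)^E$ has $N$ regular eigenlines with $x_v\ne x_w$. Then some positive integer weights on $G$ give at least $N$ distinct eigenvalues.
\end{corollary}

\begin{proof}
The implicit-function theorem continues the eigenpairs to $C^1$ branches over a neighbourhood of $a$ in $\R^E$. After shrinking this neighbourhood, the eigenlines remain distinct and satisfy $x_v\ne x_w$. Along a branch, $\lambda(a')=Q_{a'}(x(a'))$ and $x(a')$ is critical, so $\nabla\lambda(a')=\Psi(x(a'))$. Apply Lemma~\ref{lem:separation} on the intersection of the neighbourhood with $(0,\infty)^E$.
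\end{proof}

We shall use two standard facts without further comment. Nondegeneracy is preserved by invertible affine changes of the unknowns, and by multiplying the equations by an invertible $C^1$ matrix function. If $F_\delta\to F$ in $C^1$ near a nondegenerate zero of $F$, then for small $\delta$ the map $F_\delta$ has a nondegenerate zero converging to it.

\section{Subquadratic exponents}\label{sec:sub}

Let $1<p<2$ and $N=n-1$. On the complete graph with vertices $0,1,\dots,N$, define weights $a^\epsilon$ by
$$
 a^\epsilon_{0i}=1,\qquad a^\epsilon_{ij}=\epsilon\qquad(1\le i,j\le N,\ i\ne j).
$$
Let $W\subset\R P^{n-1}$ be the open set of lines having a representative with $x_0=-1$ and $x_1,\dots,x_N>0$.

\begin{lemma}[Splitting of the leaves]\label{lem:splitting}
For all sufficiently small $\epsilon>0$, every global maximiser of $Q_{a^\epsilon}$ lies in $W$ and has pairwise distinct coordinates $x_1,\dots,x_N$.
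\end{lemma}

\begin{proof}
Set $\theta=N^{1/q}$. Strict convexity gives
$$
 |x_i-x_0|^p\le(1+\theta)^q|x_i|^p+(1+\theta^{-1})^q|x_0|^p,
$$
with equality exactly when $x_0=-\theta x_i$. Since $N(1+\theta^{-1})^q=(1+\theta)^q$, summation gives $Q_{a^0}\le(1+\theta)^q$. Equality holds only on the line through $(-\theta,1,\dots,1)$, which belongs to $W$. As $Q_{a^\epsilon}\to Q_{a^0}$ uniformly, all maximisers lie in $W$ when $\epsilon$ is small.

Fix such an $\epsilon>0$. Let $x$ be a maximiser, with value $\Lambda$, and suppose that $x_i=x_j>0$ for distinct $i,j\ge1$. Set $x(s)=x+s(e_i-e_j)$, and let $\mathcal E$ be the numerator of $Q_{a^\epsilon}$. The edge $ij$ contributes $\epsilon|2s|^p$ to $\mathcal E(x(s))$. The total contribution of the other edges is convex in $s$. It is also even in $s$, because exchanging $i$ and $j$ preserves the weights. It is therefore smallest at $s=0$. Since $x_i>0$, we also have $\|x(s)\|_p^p=\|x\|_p^p+O(s^2)$. Hence
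$$
 \mathcal E(x(s))-\Lambda\|x(s)\|_p^p\ge\epsilon|2s|^p-O(s^2)>0
$$
for small $s\ne0$. This contradicts the maximality of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Fix $\epsilon$ as in Lemma~\ref{lem:splitting}, and let $M$ be the compact set of global maximisers of $Q_{a^\epsilon}$. For each permutation $\pi$ of $\{1,\dots,N\}$, let $W_\pi\subset W$ be the open set on which $x_{\pi(1)}<\dots<x_{\pi(N)}$. These disjoint sets cover $M$, and by symmetry each of them meets $M$. In particular, $M\cap W_\pi$ is non-empty and compact. Choose a compact neighbourhood $V_\pi\subset W_\pi$ of it.

The maximum of $Q_{a^\epsilon}$ on $\partial V_\pi$ is strictly smaller than its maximum on $V_\pi$. The same is true of $Q_a$, for every $\pi$, when $a$ lies in a small neighbourhood $O\subset(0,\infty)^E$ of $a^\epsilon$. Thus
$$
 \lambda_\pi(a)=\max_{V_\pi}\,a\cdot\Psi
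$$
is attained at an interior point $x^\pi$ of $V_\pi$, and $x^\pi$ is an eigenvector.

The function $\lambda_\pi$ is convex, hence locally Lipschitz. For every $a'$ we have $\lambda_\pi(a')\ge a'\cdot\Psi(x^\pi)$, with equality at $a'=a$. Its gradient at $a$, if it exists, is therefore $\Psi(x^\pi)$. Lemma~\ref{lem:separation}, with the dominating pair $0,1$, gives integer weights with $N!$ distinct positive eigenvalues. The constant vector adds the eigenvalue $0$.
\end{proof}

All $(n-1)!$ positive eigenvalues constructed here are local maximum values of the Rayleigh quotient.

\section{Superquadratic exponents}\label{sec:super}

In this section $p>2$, so that $q>1$.

\subsection{Reduced systems}

A \emph{reduced system} with $r$ unknowns and $k$ \emph{knots} $t_1,\dots,t_k\in\R$ is a system
\begin{equation}\label{eq:reduced}
 \sum_{l=1}^k\mu_{il}\Phi(u_i-t_l)+\sum_{j\ne i}w_{ij}\Phi(u_i-u_j)-\Phi(u_i)+\tau_i=0
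 \qquad(1\le i\le r),
\end{equation}
where $\mu_{il}\ge0$, $w_{ij}=w_{ji}\ge0$ and $\tau_i\in\R$. Two additional vertices suffice to realise any such system in a graph.

\begin{proposition}[Realisation of reduced systems]\label{prop:realise}
Suppose that \eqref{eq:reduced} has $N$ nondegenerate zeros, and set $n=r+k+2$. Then there is a connected graph on $n$ vertices, with positive integer weights, that has at least $N$ distinct eigenvalues. Its number of edges is $2n-3$ plus the number of nonzero coefficients $\mu_{il}$ and $w_{ij}$ with $i<j$.
\end{proposition}

\begin{proof}
Take two vertices $v_+,v_-$, a vertex for each knot $l$, and a vertex for each unknown $i$. Let $G$ contain every edge meeting $v_+$ or $v_-$, together with the edges $il$ and $ij$ whose coefficients are nonzero. Set $\lambda_0=2^q+k$. For small $\delta>0$, assign the nonnegative weights
\begin{gather*}
 a(v_+,v_-)=1,\qquad a(v_\pm,l)=1\pm q\delta t_l,\qquad
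 a(v_\mp,i)=\lambda_0\delta^q\max\{\pm\tau_i,0\},\\
 a(i,l)=\lambda_0\mu_{il},\qquad a(i,j)=\lambda_0w_{ij}.
\end{gather*}
Write
$$
 x_{v_+}=1,\qquad x_{v_-}=-1-\delta\xi,\qquad x_l=\delta s_l,\qquad x_i=\delta u_i.
$$
Replace the eigen-equation at $v_-$ by the sum \eqref{eq:sum} of all the equations, divided by $q\delta\lambda$. Divide the equation at each knot vertex by $q\delta$, and the equation at each vertex $i$ by $\lambda_0\delta^q$.

The function $\Phi$ is $C^1$, smooth away from the origin, and homogeneous of degree $q>1$. As $\delta\downarrow0$, the rescaled equations therefore converge in $C^1$, locally in $(\lambda,\xi,s,u)$ with $\lambda>0$, to
\begin{align*}
 \lambda_0-\lambda&=0 &&\text{(at $v_+$)},\\
 \xi&=0 &&\text{(the sum)},\\
 2(s_l-t_l)+\xi&=0 &&\text{(at $l$)},\\
 \sum_l\mu_{il}\Phi(u_i-s_l)+\sum_{j\ne i}w_{ij}\Phi(u_i-u_j)
 -\frac{\lambda}{\lambda_0}\Phi(u_i)+\tau_i&=0 &&\text{(at $i$)}.
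\end{align*}
For example, the two edges from $l$ to $v_\pm$ contribute
$$
 -(1+q\delta t_l)(1-\delta s_l)^q+(1-q\delta t_l)(1+\delta s_l+\delta\xi)^q
 =q\delta(2s_l-2t_l+\xi)+O(\delta^2),
$$
and every other term in the equation at $l$ is $O(\delta^q)$.

The limiting system is block triangular. Each nondegenerate zero $u$ of \eqref{eq:reduced} thus gives a nondegenerate zero $(\lambda_0,0,t,u)$. For small $\delta$ we obtain $N$ distinct regular eigenlines with $x_{v_+}\ne x_{v_-}$, and Corollary~\ref{cor:regular} completes the proof.
\end{proof}

\subsection{Sign changes with nonnegative coefficients}

Fix $k\ge1$. For $\psi=(\psi_0,\dots,\psi_k)\in\R^{k+1}$ and a function $f$ on $\{0,\dots,k\}$, write
$$
 \psi(f)=\sum_{j=0}^k\psi_jf(j),\qquad
 P_\psi(t)=\sum_{j=0}^k\psi_j\Phi(j-t),\qquad
 P^+_\psi(t)=-\sum_{j=0}^k\psi_j(t-j)_+^q.
$$
Thus $P^+_\psi=P_\psi$ on $[k,\infty)$. We call $\psi$ \emph{positive} if $\psi\ne0$, $\sum_j\psi_j=0$, and $P_\psi\ge0$ on $\R$.

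\begin{lemma}[Alternation]\label{lem:alternation}
Suppose that $\psi(f)>0$ for every positive $\psi$. Then there are $\mu_1,\dots,\mu_k\ge0$, real numbers $t_1,\dots,t_k,\tau$, and $\epsilon>0$ such that
$$
 \sum_{l=1}^k\mu_l\Phi(j-t_l)+\tau-f(j)=(-1)^j\epsilon\qquad(0\le j\le k).
$$
\end{lemma}

\begin{proof}
Work in the $k$-dimensional space of functions on $\{0,\dots,k\}$ modulo constants. Let $\mathcal C$ be the convex cone generated by the functions $\Phi(\cdot-t)$, $t\in\R$. If $f$ were not an interior point of $\mathcal C$, there would be a nonzero linear functional $\psi$ with $\psi(f)\le\inf_{\mathcal C}\psi$. Since $\mathcal C$ is a cone, this infimum would be zero. Then $\psi$ would be positive with $\psi(f)\le0$, contrary to the hypothesis.

Hence $f+\epsilon(-1)^{(\cdot)}$ belongs to $\mathcal C$ for small $\epsilon>0$. By Carath\'eodory's theorem for cones, it is a nonnegative combination of at most $k$ generators.
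\end{proof}

\begin{lemma}[Positive functionals]\label{lem:positive}
Let $\psi$ be positive. If $p$ is an even integer, assume that $k\le p-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $2<p<3$, then $\sum_jj\psi_j>0$.
\item For every $p>2$, one has $0<\int_0^\infty P^+_\psi(t)\,dt\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $m_\ell=\sum_jj^\ell\psi_j$, so that $m_0=0$. For $R>k$, direct integration gives
\begin{equation}\label{eq:integral}
 \int_{-R}^RP_\psi(t)\,dt
 =\frac1p\sum_j\psi_j\bigl((R+j)^p-(R-j)^p\bigr)
 =\frac2p\sum_{\ell\text{ odd}}\binom p\ell m_\ell R^{p-\ell}.
\end{equation}
Suppose that $p$ is not an even integer. Then $\Phi$ fails to be smooth at the origin, and only there. Hence $P_\psi$ is not smooth at any $j$ with $\psi_j\ne0$, and in particular $P_\psi\not\equiv0$. Since $P_\psi\ge0$,
\begin{equation}\label{eq:positive-integral}
 0<\int_\R P_\psi(t)\,dt\le\infty.
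\end{equation}
If $2<p<3$, then \eqref{eq:integral} equals $2m_1R^q+o(1)$, so \eqref{eq:positive-integral} forces $m_1>0$. This proves (i).

For (ii), let $i$ be the least index with $m_i\ne0$. Invertibility of the Vandermonde matrix gives $1\le i\le k$.

Suppose first that $i<p$. Then $\binom qi\ne0$, and for $t>k$,
$$
 P^+_\psi(t)=P_\psi(t)=-\sum_{\ell\ge i}(-1)^\ell\binom q\ell m_\ell\,t^{q-\ell}.
$$
Thus $P_\psi^+(t)\sim c\,t^{q-i}$ as $t\to\infty$, with $c\ne0$. Positivity of $\psi$ gives $c>0$. Since $q-i>-1$, the integral in (ii) is $+\infty$.

Suppose instead that $i\ge p$. Then $k\ge p$, so $p$ is not an even integer and \eqref{eq:positive-integral} holds. The right side of \eqref{eq:integral} is $O(R^{p-i})$, which forces $i=p$. Hence $p$ is an odd integer and $q$ is even. We then have
$$
 \Phi(j-t)=(j-t)^q-2(t-j)_+^q.
$$
Moreover, $\sum_j\psi_j(j-t)^q=0$, because $m_0=\dots=m_q=0$. Therefore $P_\psi=2P^+_\psi$ on $\R$. As $P_\psi^+$ vanishes for $t\le0$, the assertion follows from \eqref{eq:positive-integral}.
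\end{proof}

\subsection{Subsystems with many zeros}

We repeatedly use the following observation. Suppose that a $C^1$ function on an interval takes nonzero values of alternating sign at $k+1$ consecutive points. By Sard's theorem, adding a suitable small constant makes $0$ a regular value without changing these signs. The new function has at least $k$ simple zeros.

\begin{proposition}[One unknown below $p=3$]\label{prop:one}
For $2<p<3$ and every $k\ge1$, there is a reduced system with one unknown, $k$ knots, and at least $k$ nondegenerate zeros.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:positive}(i), we may apply Lemma~\ref{lem:alternation} to $f(j)=j$. With the resulting coefficients, set
$$
 F(u)=\sum_{l=1}^kq\delta^{1-q}\mu_l\,\Phi(u-1-\delta t_l)-\Phi(u)+1+q\delta\tau.
$$
Then $F(1+\delta j)=(-1)^jq\delta\epsilon+O(\delta^2)$ for $0\le j\le k$. Take $\delta>0$ small and adjust the constant term.
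\end{proof}

\begin{remark}[The threshold $p=3$]\label{rem:threshold}
The restriction $p<3$ is necessary. For $F(u)=\sum_l\mu_l\Phi(u-t_l)-\Phi(u)+\tau$ and $u\ne0$,
$$
 F'(u)=q|u|^{q-1}\bigl(g(1/u)-1\bigr),\qquad g(s)=\sum_l\mu_l|1-t_ls|^{q-1}.
$$
If $p\ge3$, then $g$ is convex and $\{g<1\}$ is an interval. The set of $u\ne0$ with $F'(u)<0$ is then an interval or a union of two half-lines. Hence $F$ has at most three intervals of monotonicity, and at most three simple zeros.
\end{remark}

A second unknown removes this obstruction. It is tuned close to resonance, so that its force on the first unknown is a negative power.

\begin{proposition}[Two unknowns at every exponent]\label{prop:two}
Let $p>2$ and $k\ge1$. If $p$ is an even integer, assume that $k\le p-1$. There is a reduced system with two unknowns, $k$ knots, and at least $k$ nondegenerate zeros, in which only one unknown is coupled to the knots.
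\end{proposition}

\begin{proof}
Set $\gamma=q/(q-1)$ and $f_\eta(s)=-(1+\eta s)^{-\gamma}$ for $\eta>0$. We first show that $f_\eta$ satisfies the hypothesis of Lemma~\ref{lem:alternation} when $\eta$ is small. By scaling,
$$
 \int_h^\infty(T-h)^q\,T^{-p-\gamma}\,dT=c\,h^{-\gamma}\qquad(h>0),
$$
where $0<c<\infty$. Substituting $h=1+\eta j$ and $T=1+\eta t$ gives
\begin{equation}\label{eq:representation}
 \psi(f_\eta)=\frac{\eta^p}{c}\int_0^\infty P^+_\psi(t)\,(1+\eta t)^{-p-\gamma}\,dt.
\end{equation}
Suppose that $\psi^\nu(f_{\eta_\nu})\le0$ for a sequence $\eta_\nu\downarrow0$ and positive unit vectors $\psi^\nu$. After passing to a subsequence, $\psi^\nu$ converges to a positive unit vector $\psi$. The corresponding integrands in \eqref{eq:representation} converge to $P^+_\psi$ uniformly on $[0,k]$. On $[k,\infty)$ they are nonnegative and converge pointwise. Fatou's lemma gives $\int_0^\infty P^+_\psi\le0$, contradicting Lemma~\ref{lem:positive}(ii).

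Fix a sufficiently small $\eta$, apply Lemma~\ref{lem:alternation} to $f_\eta$, and change variables to $h=1+\eta s$. After renaming the coefficients and adjusting the constant term, we obtain $\mu_l\ge0$, $t_l$ and $\tau$ for which
\begin{equation}\label{eq:g}
 g(h)=\sum_{l=1}^k\mu_l\Phi(h-t_l)+\tau+h^{-\gamma}
\end{equation}
has at least $k$ simple zeros in $(0,\infty)$.

For $\delta>0$, consider the reduced system in the unknowns $(u,y)$ given by
\begin{align*}
 \sum_{l=1}^k\delta^{-q}\mu_l\,\Phi(u-\delta t_l)+\Phi(u-y)-\Phi(u)+\tau&=0,\\
 \Phi(y-u)-\Phi(y)+q\delta&=0.
\end{align*}
Put $u=\delta h$ and divide the second equation by $q\delta$. As $\delta\downarrow0$, the system converges in $C^1$, locally on $\{h>0,\ y<0\}$, to
$$
 \sum_{l=1}^k\mu_l\Phi(h-t_l)+|y|^q+\tau=0,\qquad 1-|y|^{q-1}h=0.
$$
The second equation has nonzero $y$-derivative and gives $y=-h^{-1/(q-1)}$. The first equation then becomes $g(h)=0$. Each simple zero of \eqref{eq:g} therefore gives a nondegenerate zero of the limiting system, and these persist for small $\delta$.
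\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}, \textup{(iii)} and \eqref{eq:liminf}]
Several copies of a reduced system, with the same knots and no coupling between the copies, form a reduced system. Its nondegenerate zeros are the tuples of nondegenerate zeros of the copies.

For (ii), apply Proposition~\ref{prop:realise} to $n-k-2$ copies of the system in Proposition~\ref{prop:one}.

For (iii), use $\lfloor(n-k-2)/2\rfloor$ copies of the system in Proposition~\ref{prop:two}. If $n-k$ is odd, add one knot with zero coefficients. Each copy contributes at most $k+1$ edges, so the graph has at most $2n+(k+1)n/2=(k+5)n/2$ edges.

Finally, $k=\lfloor n/\log n\rfloor$ gives
$$
 (n-k-2)\log k=n\log n-n\log\log n-O(n).
$$
Together with part (i) and Stirling's formula, this proves \eqref{eq:liminf}.
\end{proof}

\section{Pfaffian and resultant bounds}\label{sec:upper}

We return to general data with $n$ vertices and $m$ edges, and set $K=n+m$. Let $L_r(x)=x_r$ for $r\le n$, and let $L_{n+1},\dots,L_K$ be the edge forms $x_i-\varepsilon_{ij}x_j$. Write $L_r(x)=\sum_i\ell_{ri}x_i$. Let $c_r=b_r$ for $r\le n$, and let $c_r$ be the weight of the corresponding edge for $r>n$. Equation \eqref{eq:eigen} becomes
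\begin{equation}\label{eq:forms}
 \sum_{r=1}^Kc_r\ell_{ri}\Phi(L_r(x))=\lambda\nu_i\Phi(x_i)\qquad(1\le i\le n).
\end{equation}

\subsection{Real exponents}

A Pfaffian chain of degree $\alpha$ on $\R^N$ is a finite sequence of analytic functions with the following property: each partial derivative of each member is a polynomial of degree at most $\alpha$ in the variables, that member and its predecessors. Suppose that the chain has length $\rho$. By \cite[Corollary~3.3]{GV}, the common zero set of finitely many polynomials of degree at most $\beta$ in the variables and the chain has at most
\begin{equation}\label{eq:GV}
 2^{\rho(\rho-1)/2+1}\beta(\alpha+2\beta-1)^{N-1}
 \bigl((2N-1)(\alpha+\beta)-2N+2\bigr)^\rho
\end{equation}
connected components. The argument in \cite[Section~6]{Colbrook} uses a chain of length up to $2K$. Homogeneity allows a chain of length at most $K+1$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(i)}]
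Fix a sign pattern $\sigma\in\{-1,0,1\}^K$ with support $S$ of size $s\ge1$. An eigenvector with this pattern can be multiplied by a positive number so that $|L_r(x)|\ge1$ for all $r\in S$. We may then write $|L_r(x)|=1+y_r^2$.

On $\R^{s+1}$, with variables $((y_r)_{r\in S},\lambda)$, set
$$
 f_0=\prod_{r\in S}(1+y_r^2)^{-1},\qquad f_r=(1+y_r^2)^q\quad(r\in S).
$$
With $\Pi_r=\prod_{r'\in S\setminus\{r\}}(1+y_{r'}^2)$, we have
$$
 \partial_{y_r}f_0=-2y_rf_0^2\,\Pi_r,\qquad \partial_{y_r}f_r=2qy_rf_rf_0\,\Pi_r.
$$
These functions therefore form a Pfaffian chain of length $s+1$ and degree $2s+1$.

Put $z_r=\sigma_r(1+y_r^2)$ and $\omega_r=\sigma_rf_r$ for $r\in S$, and put $z_r=\omega_r=0$ otherwise. The equations
$$
 z_r=\sum_{i=1}^n\ell_{ri}z_i\quad(r>n),\qquad
 \sum_{r=1}^Kc_r\ell_{ri}\omega_r=\lambda\nu_i\omega_i\quad(i\le n)
$$
have degree at most two. On their zero set, $x=(z_1,\dots,z_n)$ satisfies $L_r(x)=z_r$ for every $r$, so it is a nonzero solution of \eqref{eq:forms}. The map $(y,\lambda)\mapsto(x/\|x\|_2,\lambda)$ sends this zero set continuously onto the set of normalised eigenpairs with pattern $\sigma$. By \eqref{eq:GV}, the latter has at most
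$$
 2^{s(s+1)/2+2}(2s+4)^s(4s^2+6s+3)^{s+1}\le2^{K(K+1)/2+2}(2K+4)^{3K+2}
$$
connected components.

There are fewer than $3^K$ patterns, and $3^K2^{K/2+2}\le2^{3K+2}$. The set of all normalised eigenpairs thus has at most $2^{K^2/2}(4K+8)^{3K+2}$ components. Since the spectrum is finite, $\lambda$ is constant on each component. This proves both inequalities.
\end{proof}

\subsection{Rational exponents}

Let $F_1,\dots,F_K$ be homogeneous polynomials in $K$ complex variables, with positive degrees $d_1,\dots,d_K$. Their resultant is a polynomial in their coefficients that vanishes exactly when they have a common nonzero root. It is homogeneous of degree $\prod_{j\ne i}d_j$ in the coefficients of $F_i$ \cite[Chapter~3, Theorems~2.3 and~3.1]{CLO}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(ii)}]
Fix a chamber of the arrangement of hyperplanes $\{L_r=0\}$, and let $\sigma_r\in\{-1,1\}$ be the sign of $L_r$ on it. If an eigenvector $x$ lies in the closure of this chamber, then $z_r=|L_r(x)|^{1/D}$ defines a nonzero root of the homogeneous system
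\begin{align*}
 \sum_{r=1}^Kc_r\ell_{ri}\sigma_rz_r^A-\lambda\nu_i\sigma_iz_i^A&=0&&(1\le i\le n),\\
 \sigma_rz_r^D-\sum_{i=1}^n\ell_{ri}\sigma_iz_i^D&=0&&(n<r\le K).
\end{align*}
Its resultant is a polynomial in $\lambda$ of degree at most $nA^{n-1}D^m$. By homogeneity, the coefficient of this power of $\lambda$ is the resultant of the system obtained by replacing the first $n$ polynomials with $-\nu_i\sigma_iz_i^A$. That system has no nonzero complex root: its first $n$ equations give $z_1=\dots=z_n=0$, and the others then give $z_r=0$ for $r>n$. The polynomial in $\lambda$ is therefore nonzero, and each closed chamber contributes at most $nA^{n-1}D^m$ eigenvalues.

Opposite chambers contribute the same eigenvalues. The arrangement is contained in the one formed by $x_i=0$ and $x_i=\pm x_j$, which has $2^nn!$ chambers. Also, $K$ hyperplanes through the origin of $\R^n$ have at most
$$
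 2\sum_{j<n}\binom{K-1}j\le2(eK/n)^n
$$
chambers. This proves the bound. The last assertion follows from $(eK/n)^n\le e^K$.
\end{proof}

For even $p$, equation \eqref{eq:forms} is itself polynomial and no chambers are needed. The same argument then recovers \eqref{eq:even}.

\section{Extremal growth at integer exponents}\label{sec:integer}

To gain a factor of order $n$ at $p=4$, we let the eigenvector concentrate on any one of about $n/2$ pairs of vertices. Each of the other leaves then has three available states.

\begin{proposition}[The quartic construction]\label{prop:quartic}
For $p=4$ and $n\ge4$, there is a connected graph with $n$ vertices, $2n-3$ edges and positive integer weights that has at least $(\lfloor n/2\rfloor-1)3^{n-4}$ distinct eigenvalues.
\end{proposition}

\begin{proof}
Set $N=\lfloor n/2\rfloor-1$. Take a dominating pair $v,w$ and leaves $1,1',\dots,N,N'$. If $n$ is odd, add an unpaired leaf $N+1$. Assign the weights
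$$
 a(v,w)=\delta^{-3},\qquad a(j,v)=a(j',w)=2\rho_j,\qquad a(j,w)=a(j',v)=\rho_j.
$$
The quadratic $-3s^2+9s-1$ has two simple real roots. Hence $\eta s^3-3s^2+9s-1$ has three simple real roots for every sufficiently small $\eta\ne0$. We may therefore choose distinct positive numbers $\rho_j$, close to $1$, such that
\begin{equation}\label{eq:cubic}
 2(s-1)^3+(s+1)^3-3\frac{\rho_i}{\rho_j}s^3
 =3\Bigl(1-\frac{\rho_i}{\rho_j}\Bigr)s^3-3s^2+9s-1
\end{equation}
has three simple real roots whenever $i\ne j$.

Fix $i\le N$ and write
$$
 x_i=1,\qquad x_{i'}=-\zeta,\qquad x_v=\delta y,\qquad x_w=\delta z.
$$
At each of the other $n-4$ leaves, write the coordinate as $\delta h$, with a separate unknown $h$ for each leaf. We work where $\zeta,\lambda>0$. The equation at $i$, and the equation at $i'$ divided by $-\zeta^3$, are
\begin{align*}
 \rho_i\bigl(2(1-\delta y)^3+(1-\delta z)^3\bigr)-\lambda&=0,\\
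 \rho_i\bigl((1+\delta y/\zeta)^3+2(1+\delta z/\zeta)^3\bigr)-\lambda&=0.
\end{align*}
Replace the second by its difference with the first, divided by $3\rho_i\delta$. Replace the equation at $w$ by the sum \eqref{eq:sum}, divided by $-\lambda$, and keep the equation at $v$. As $\delta\downarrow0$, these four equations converge locally in $C^1$ to
$$
 3\rho_i-\lambda=0,\qquad \frac{y+2z}{\zeta}+2y+z=0,\qquad
 1-\zeta^3=0,\qquad (y-z)^3-2\rho_i+\rho_i\zeta^3=0.
$$
They have the solution $\lambda=3\rho_i$, $\zeta=1$, $y=-z=\rho_i^{1/3}/2$. It is nondegenerate. Indeed, the first and third equations determine $\lambda$ and $\zeta$ to first order, and the other two have independent $(y,z)$-gradients $(3,3)$ and $3(y-z)^2(1,-1)$.

After division by $\delta^3$, the equation at another leaf $j$ is
$$
 \rho_j\bigl(2(h-y)^3+(h-z)^3\bigr)-\lambda h^3=0.
$$
At $j'$ the roles of $y$ and $z$ are exchanged. At the solution above, the substitution $h=ys$ at $j$, or $h=-ys$ at $j'$, turns the left side into a nonzero multiple of \eqref{eq:cubic}. The full limiting system is block triangular, so it has $3^{n-4}$ nondegenerate zeros.

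For small $\delta$, each $i$ therefore gives $3^{n-4}$ regular eigenlines with $x_v\ne x_w$. They converge to the line through $e_i-e_{i'}$, so different values of $i$ give different eigenlines. Corollary~\ref{cor:regular} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For odd $p$, Theorem~\ref{thm:B}(ii) with $A=p-1$ and $D=1$ gives
$$
 B_n(p)\le n(2p-2)^{n-1}n!,\qquad
 B_{n,m}(p)\le n(p-1)^{n-1}\bigl(e(1+m/n)\bigr)^n.
$$
These imply the two upper bounds in (i). The first lower bound is \eqref{eq:liminf}.

For the second, note that $4n\le m\le\binom n2$ forces $n\ge9$, and set $k=\lfloor m/(2n)\rfloor$. Then
$$
 2\le k\le\frac n4,\qquad \frac{(k+5)n}2\le\frac m4+\frac{5m}8\le m,\qquad
 \Bigl\lfloor\frac{n-k-2}2\Bigr\rfloor\ge\frac{3n}8-\frac32\ge\frac n5.
$$
Also $m/n<2(k+1)\le k^3$. Theorem~\ref{thm:A}(iii) now gives
$$
 \log U_{n,m}(p)\ge\frac n5\log k\ge\frac n{15}\log(m/n).
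$$

Part (ii) follows from Theorem~\ref{thm:A}(iii) with $k=p-1$, together with \eqref{eq:even}. Part (iii) follows from Proposition~\ref{prop:quartic} and \eqref{eq:even}.
\end{proof}

\section{Consequences and open directions}\label{sec:discussion}

The maximal size of a full graph $p$-spectrum has three regimes. It is linear at $p=2$, exponential at the larger even integers, and at least $n^{(1/2-o(1))n}$ at all other exponents. The order of its logarithm is now known at every integer exponent, and at $p=4$ the cardinality itself is known up to a constant factor.

Extending the upper bound $n^{O(n)}$ to non-integer exponents would require a multivariate estimate of Descartes type. To see this, suppose that $p>2$ and $B_n(p)\le n^{Cn}$ for all $n$. Let a reduced system with $r$ unknowns and $k\ge2$ knots have $N$ nondegenerate zeros. Applying Proposition~\ref{prop:realise} to $k$ copies gives a graph with at most $3kr$ vertices and at least $N^k$ eigenvalues. Hence
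$$
 N\le(3kr)^{3Cr}.
$$
In each fixed dimension, this is a bound polynomial in the number of terms for systems of sums of real powers. Such bounds are known in one variable, while the higher-dimensional versions for related sums of radicals remain open \cite{BKLNZ}. A factor exponential in the square of the number of terms, as in Theorem~B(i), also persists in the general fewnomial bounds of \cite{BihanSottile,WangWang}.

We leave the following questions open.
\begin{enumerate}
\item Is $\log B_n(p)=O_p(n\log n)$ for non-integer $p$? Does such a bound hold uniformly in $p$?
\item For odd $p$, does $\log B_n(p)/(n\log n)$ converge, and to which number in $[1/2,1]$? Remark~\ref{rem:threshold} suggests that the limit may be smaller than $1$.
\item What are the exact exponential rates at even $p\ge6$, and does $B_n(4)/(n3^n)$ converge?
\item Can unweighted simple graphs have superexponentially many distinct eigenvalues?
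\end{enumerate}

\end{document}
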